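\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\x{{\bf x}}
\def\uu{{\bf u}}
\def\eps{\varepsilon}

\begin{document}
\title{Isoperiodicity equations for Toda curves as a Riccati system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dragovi\'c and Shramchenko that the branch points of an isoperiodic family of hyperelliptic curves, in particular of a family of Toda curves, satisfy an explicit second order system with rational coefficients. One partial fraction identity shows that the first derivatives of a dependent branch point are ratios of components of a solution of a linear system. The second order equations follow by the quotient rule. No genericity assumption is needed. The same identity gives the existence and uniqueness of isoperiodic families and a triangular solution of the constrained Schlesinger system.
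\end{abstract}

\tableofcontents

\section{Introduction}

A hyperelliptic curve with two points $\infty^\pm$ over infinity is a Toda curve of order $N$ when $N(\infty^+-\infty^-)$ is the divisor of a meromorphic function. Real curves of this kind occur as spectral curves of periodic Toda chains \cite{MM} and in the theory of the polynomial Pell equation. The logarithmic differential of the function has its periods in $2\pi{\rm i}\,\mathbb Z$, so they cannot change in a continuous family. This leads to the study of {\it isoperiodic families}, along which a differential $\Omega$ of the third kind with poles at $\infty^\pm$ keeps its periods.

Let the branch points be $0,1,x_1,\dots,x_g,u_1,\dots,u_g$. The main theorem of Dragovi\'c and Shramchenko in \cite{DS} (Theorem 2 there, extended in Theorem 3 to all isoperiodic families) is a rational system of second order for the functions $u_m(x_1,\dots,x_g)$. Their proof, the only one we know of, rests on the fundamental bidifferential and the Rauch variational formulas, which are also the tools of \cite{DSharm,DSHill}. It differentiates the values of $\Omega$ at three types of ramification points separately. The normalization constants of the bidifferential, and then the values of $\Omega$, are removed by a series of residue and interpolation identities.

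The proof given here uses neither the bidifferential nor the Rauch formulas, and has no elimination step. For a fixed $m$, we write $\Omega=yF\,dz$, where $y$ is an algebraic function chosen so that the rational function $F$ has poles only at $0,1,x_1,\dots,x_g,u_m$. The variation of $\Omega$ is exact, and this fact is an identity between partial fractions. Its double poles show that the $\partial u_m/\partial x_i$ are, up to sign, ratios of residues of $F$. Its simple poles give a linear differential system for these residues. The Riccati system for the ratios is the single formula \eqref{riccati}, which contains both the mixed and the pure second order equations.

Several ingredients are known. The exactness of the variation of $\Omega$ comes from the theory of the Whitham equations \cite{FFM,Kr}. It was applied to isoperiodic deformations by Grinevich and Schmidt \cite[Section 1.2]{GS}, whose method is the closest to ours. They obtain rational systems of first order, in other time variables and with the zeros of the differential as additional unknowns. Our linear system is of the Jordan--Pochhammer type, familiar from triangular Schlesinger systems \cite{GL,DGS}; the reduction of a primitive to a rational function by means of an algebraic factor is also used in \cite{DGS}. The case of equal exponents of the linear system is Theorem 10 of \cite{DS}, deduced there from the Rauch formulas. What we add is the choice of exponents of both signs for which the linear system closes on the first derivatives of one branch point, and the resulting derivation of the second order equations.

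Sections \ref{sect_families} and \ref{sect_fractions} fix the notation. The main theorem is proved in Sections \ref{sect_variation} and \ref{sect_equations}. Sections \ref{sect_existence} and \ref{sect_schlesinger}, on which that proof does not depend, recover Theorems 4 and 10 of \cite{DS}.

\section{Toda curves and isoperiodic families}
\label{sect_families}

Let $g\geq1$ and let $\B=\{0,1,x_1,\dots,x_g,u_1,\dots,u_g\}$ consist of $2g+2$ distinct complex numbers. We write $\x=(x_1,\dots,x_g)$, $\uu=(u_1,\dots,u_g)$, and consider the compact Riemann surface of the curve
\begin{equation}
\label{curve}
v^2=\Delta(z)=\prod_{b\in\B}(z-b).
\end{equation}
Its ramification points are $P_b=(b,0)$, and $v\sim\pm z^{g+1}$ at $\infty^\pm$. The words {\it even} and {\it odd} refer to the involution $(z,v)\mapsto(z,-v)$. All our statements are local in the branch points. We therefore fix a canonical homology basis $\{{\bf a}_j,{\bf b}_j\}$ whose projections to the $z$-plane avoid $\B$ and do not move.

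The holomorphic differentials are $r(z)\,dz/v$ with $\deg r<g$. It is classical that such a differential is zero if its ${\bf a}$-periods vanish, or if all its periods are imaginary. The differentials whose only singularities are simple poles at $\infty^\pm$ with residues $\pm1$ are
\begin{equation}
\label{Omega}
\Omega=\frac{q(z)\,dz}{v},\qquad q(z)=-z^g+q_{g-1}z^{g-1}+\dots+q_0.
\end{equation}

\begin{definition}
Let $u_1,\dots,u_g$ be smooth functions of $\x$ on an open subset of $\mathbb C^g$ or of $\mathbb R^g$. The curves \eqref{curve} form an isoperiodic family if they carry differentials \eqref{Omega} whose ${\bf a}$- and ${\bf b}$-periods are locally constant in $\x$. They form a Toda family of order $N$ if $N(\infty^+-\infty^-)$ is a principal divisor on each of them.
\end{definition}

Isoperiodic families are called {\it generalized Toda families} in \cite{DS}. Along such a family $q$ is as regular in $\x$ as $\uu$ is, because $q_0,\dots,q_{g-1}$ are found from the ${\bf a}$-periods by solving an invertible linear system.

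\begin{lemma}
\label{lemma_Toda}
Every Toda family is isoperiodic, with $\Omega$ having imaginary periods.
\end{lemma}
{\it Proof.} If $h$ has divisor $N(\infty^+-\infty^-)$, then $\Omega=\frac1N\,dh/h$ is of the form \eqref{Omega} and its periods lie in $\frac{2\pi{\rm i}}{N}\mathbb Z$. The vanishing of their real parts is an invertible real linear system for $q_0,\dots,q_{g-1}$. Hence $q$ and the periods are continuous in $\x$. Since the periods lie in a discrete set, they are locally constant. $\Box$

\section{Partial fractions for the differential of the third kind}
\label{sect_fractions}

Let $\A$ be a subset of $\B$ with at least $g+3$ elements. The main theorem will use $\A=\{0,1,x_1,\dots,x_g,u_m\}$. Put $\eps_b=1$ for $b\in\A$ and $\eps_b=-1$ for $b\in\B\setminus\A$, and define
\begin{equation}
\label{y}
\Pi(z)=\prod_{b\in\B\setminus\A}(z-b),\qquad y=\frac{v}{\Pi(z)},\qquad\text{so that}\qquad y^2=\prod_{b\in\B}(z-b)^{\eps_b}.
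\end{equation}
The function $y$ is odd. It has a simple zero at $P_b$ if $b\in\A$, a simple pole at $P_b$ if $b\notin\A$, and no other finite zeros or poles. At infinity, $1/y=O(z^{-2})$. We have
\begin{equation}
\label{F}
\Omega=yF\,dz,\qquad F=\frac{q\,\Pi}{\Delta}=\sum_{a\in\A}\frac{s_a}{z-a},\qquad s_a=\frac{q(a)\Pi(a)}{\Delta'(a)}.
\end{equation}
In agreement with the last formula, we set $s_b=0$ for $b\in\B\setminus\A$. Since $F=O(z^{-3})$ at infinity,
\begin{equation}
\label{moments}
\sum_{a\in\A}s_a=0,\qquad \sum_{a\in\A}a\,s_a=0.
\end{equation}
For the subset used in the main theorem, these are the last two identities of \cite[Lemma 1]{DS}.

\section{Variation of the differential}
\label{sect_variation}

\subsection{A linear system for the residues}

The objects introduced above depend holomorphically on $(\x,\uu,q_0,\dots,q_{g-1})$. A dot denotes the derivative along a tangent vector to the space of these parameters, taken at fixed $z$. A prime denotes the derivative in $z$. Sums over $b$ run through $\B$.

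\begin{proposition}
\label{prop_linear}
If the ${\bf a}$- and ${\bf b}$-periods of $\Omega$ have zero derivative along the tangent vector, then
\begin{equation}
\label{velocity}
\sum_{a\in\A}s_a\dot a=0
\end{equation}
and
\begin{equation}
\label{linear}
2\dot s_a=\sum_{b\neq a}(s_b-\eps_bs_a)\,\frac{\dot a-\dot b}{a-b},\qquad a\in\A.
\end{equation}
\end{proposition}
{\it Proof.} The differential
\[
\dot\Omega=\Big(\dot q+\frac q2\sum_{b}\frac{\dot b}{z-b}\Big)\frac{dz}{v}
\]
is regular at $\infty^\pm$, because the bracket is $O(z^{g-1})$. Its only singularities are poles of order at most two at the points $P_b$. It has no residues there, because it is odd. Its periods vanish by assumption. Thus $\dot\Omega=-df$, where $f$ is a meromorphic function with at most simple poles at the $P_b$ and no other poles. Replacing $f$ by its odd part, we may take it to be odd.

The quotient $G=f/y$ is even, hence a rational function of $z$. On the surface, it has at most a double pole at $P_a$ for $a\in\A$, which is a simple pole in $z$. It is regular at all other finite points and is $O(z^{-2})$ at infinity. Therefore
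\[
G=\sum_{a\in\A}\frac{t_a}{z-a},\qquad \sum_{a\in\A}t_a=0.
\]
By \eqref{y}, $y'/y=\frac12\sum_b\eps_b/(z-b)$ and $\dot y/y=-\frac12\sum_b\eps_b\dot b/(z-b)$. Dividing $\dot\Omega+d(yG)=0$ by $y\,dz$, we obtain
\begin{equation}
\label{identity}
\sum_{a\in\A}\left(\frac{\dot s_a}{z-a}-\frac{t_a-s_a\dot a}{(z-a)^2}\right)
+\frac12\sum_{a\in\A}\sum_{b}\frac{\eps_b\,(t_a-s_a\dot b)}{(z-a)(z-b)}=0.
\end{equation}
For $a\in\A$, the coefficient of $(z-a)^{-2}$ is $-\frac12(t_a-s_a\dot a)$. Hence $t_a=s_a\dot a$, which proves \eqref{velocity}. The numerators in the double sum now equal $\eps_bs_a(\dot a-\dot b)$, and the residue of \eqref{identity} at $z=a$ is
\[
\dot s_a+\frac12\sum_{b\neq a}\frac{\eps_bs_a(\dot a-\dot b)+s_b(\dot b-\dot a)}{a-b}=0.
\]
This is \eqref{linear}. $\Box$

\subsection{First derivatives of the dependent branch points}

From here to the end of Section \ref{sect_existence}, given $m\in\{1,\dots,g\}$, we take
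\[
\A=\{0,1,x_1,\dots,x_g,u_m\},\qquad \Pi(z)=\prod_{j\neq m}(z-u_j).
\]
Along a family we write $\partial_i=\partial/\partial x_i$ and $w_i=\partial_iu_m$.

\begin{theorem}
\label{thm_first}
At every point of an isoperiodic family, $q(u_m)\neq0$ and
\begin{equation}
\label{first}
w_i=-\frac{s_{x_i}}{s_{u_m}},\qquad i=1,\dots,g.
\end{equation}
\end{theorem}
{\it Proof.} For the derivative $\partial_i$, relation \eqref{velocity} reads $s_{x_i}+s_{u_m}w_i=0$. For $a\in\A$, the residue $s_a$ vanishes exactly when $q(a)$ does. So if $q(u_m)=0$, then $q$ also vanishes at $x_1,\dots,x_g$. This is impossible for a polynomial of degree $g$. $\Box$

\begin{remark}
\label{rmk_first}
{\rm Let $\phi=dz/v$, and evaluate differentials at $P_a$ in the local parameter $\sqrt{z-a}$. Then $\phi(P_a)^2=4/\Delta'(a)$, so $4s_a=\Omega(P_a)\phi(P_a)\Pi(a)$. With $v_m=\Pi\phi/(\Pi(u_m)\phi(P_{u_m}))$, formula \eqref{first} becomes $w_i=-\Omega(P_{x_i})v_m(P_{x_i})/\Omega(P_{u_m})$, as in Theorems 1 and 3 of \cite{DS}.}
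\end{remark}

\section{Second order equations for the branch points}
\label{sect_equations}

To state the system of \cite{DS}, we put $U(z)=\prod_{j=1}^g(z-u_j)$ and abbreviate the expressions common to its two equations. The indices $i,j$ run from $1$ to $g$.
\begin{align*}
K&=\frac2{u_m}+\frac2{u_m-1}+\sum_{i}\frac1{u_m-x_i}-\sum_{j\neq m}\frac1{u_m-u_j},\\
S_{kn}&=w_k\sum_{j\neq m}\Big(\frac1{u_m-u_j}-\frac1{x_k-u_j}\Big)\partial_nu_j,\\
D_i&=\frac1{u_m}+\frac{x_i}{u_m(u_m-1)}\\
&\quad+\sum_{j\neq m}\frac1{u_m-u_j}+\frac{U'(u_m)}{U(x_i)}
+\sum_{j\neq m}\Big(\frac1{u_m-u_j}-\frac1{x_i-u_j}\Big)\frac{U'(u_m)}{U'(u_j)}.
\end{align*}

\begin{theorem}[Dragovi\'c and Shramchenko \cite{DS}]
\label{thm_main}
Along any isoperiodic family, and in particular along any Toda family, the following equations hold for every $m$. For $k\neq n$,
\begin{multline}
\label{mixed}
2\,\partial_k\partial_nu_m=\Big(\frac1{x_k-x_n}-\frac1{u_m-x_n}\Big)w_k+\Big(\frac1{x_n-x_k}-\frac1{u_m-x_k}\Big)w_n\\
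+\frac{S_{kn}+S_{nk}}2+w_kw_n\Big(K-\frac1{u_m-x_k}-\frac1{u_m-x_n}-\sum_iD_iw_i\Big),
\end{multline}
and for every $k$,
\begin{multline}
\label{pure}
2\,\partial_k^2u_m=\frac{u_m}{x_k-1}-\frac{u_m-1}{x_k}-\frac1{x_k-u_m}
+\sum_{i\neq k}\Big(\frac1{x_k-x_i}+\frac{x_i-1}{x_k}-\frac{x_i}{x_k-1}\Big)w_i\\
-w_k\Big(\frac2{x_k}+\frac2{x_k-1}+\sum_{i\neq k}\frac1{x_k-x_i}-\sum_{j}\frac1{x_k-u_j}\Big)\\
+S_{kk}+w_k^2\Big(K-\frac2{u_m-x_k}-\sum_iD_iw_i\Big).
\end{multline}
\end{theorem}

\begin{remark}
\label{rmk_misprint}
{\rm These are the equations of \cite[Theorem 2]{DS}, multiplied by two and with like terms collected. One misprinted index is corrected. In the quadratic term of \eqref{mixed}, the fractions $1/(u_m-x_j)$ are summed over $j\neq k,n$, whereas \cite{DS} prints $j\neq k,m$. Example \ref{example} shows that the correction is necessary.}
\end{remark}

The theorem is the expanded form of the next lemma. Define
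\begin{equation}
\label{p}
\begin{gathered}
p_{x_i}=w_i,\qquad p_{u_m}=-1,\qquad p_{u_j}=0\quad(j\neq m),\\
p_1=u_m-\sum_ix_iw_i,\qquad p_0=1-u_m+\sum_i(x_i-1)w_i.
\end{gathered}
\end{equation}

\begin{lemma}
\label{lemma_riccati}
Along an isoperiodic family, for all $k$ and $n$, equal or not,
\begin{equation}
\label{riccati}
2\,\partial_nw_k=\sum_{b\neq x_k}(p_b-\eps_bw_k)\,\frac{\partial_n(x_k-b)}{x_k-b}
+w_k\sum_{b\neq u_m}(p_b+\eps_b)\,\frac{\partial_n(u_m-b)}{u_m-b}.
\end{equation}
\end{lemma}
{\it Proof.} By \eqref{first} and \eqref{moments}, we have $p_b=-s_b/s_{u_m}$ for all $b\in\B$. The quotient rule gives
\[
\partial_nw_k=-\frac{\partial_ns_{x_k}}{s_{u_m}}-w_k\,\frac{\partial_ns_{u_m}}{s_{u_m}}.
\]
Substituting \eqref{linear} with $a=x_k$ and $a=u_m$ yields \eqref{riccati}. $\Box$

\medskip

Equation \eqref{riccati} is already a closed rational system of second order. It remains to write out its terms.

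\medskip

{\it Proof of Theorem \ref{thm_main}.} Consider the partial fraction expansion
\[
\frac{U'(u_m)}{U(z)}-\frac1{z-u_m}=\sum_{j\neq m}\frac{U'(u_m)}{U'(u_j)}\,\frac1{z-u_j}
\]
at $z=x_i$ and as $z\to u_m$, where the left side tends to $-\sum_{j\neq m}1/(u_m-u_j)$. It shows that the second line in the definition of $D_i$ equals $1/(x_i-u_m)$. Thus
\[
-D_i=\frac{x_i-1}{u_m}-\frac{x_i}{u_m-1}+\frac1{u_m-x_i},
\qquad\text{and, by \eqref{p},}\qquad
L:=\sum_{b\neq u_m}\frac{p_b+\eps_b}{u_m-b}=K-\sum_iD_iw_i.
\]
Since $\partial_n(u_m-b)=w_n-\partial_nb$, the second term on the right of \eqref{riccati} is
\begin{equation}
\label{second}
w_kw_nL-\frac{w_k(1+w_n)}{u_m-x_n}+w_k\sum_{j\neq m}\frac{\partial_nu_j}{u_m-u_j}.
\end{equation}

For $n\neq k$, only $b=x_n,u_1,\dots,u_g$ contribute to the first term, which is
\[
\frac{w_k-w_n}{x_k-x_n}-\frac{w_n(1+w_k)}{u_m-x_k}-w_k\sum_{j\neq m}\frac{\partial_nu_j}{x_k-u_j}.
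\]
Adding \eqref{second}, we get \eqref{mixed} with $S_{kn}$ in place of $\frac12(S_{kn}+S_{nk})$. All the other terms are symmetric in $k$ and $n$, so averaging over the two orders gives \eqref{mixed}.

For $n=k$, the first term is
\[
\frac{p_0-w_k}{x_k}+\frac{p_1-w_k}{x_k-1}+\sum_{i\neq k}\frac{w_i-w_k}{x_k-x_i}+\frac{1-w_k^2}{u_m-x_k}+w_k\sum_{j\neq m}\frac{1-\partial_ku_j}{x_k-u_j}.
\]
By \eqref{p}, its first two fractions add up to
\[
\frac{u_m}{x_k-1}-\frac{u_m-1}{x_k}+\sum_{i\neq k}\Big(\frac{x_i-1}{x_k}-\frac{x_i}{x_k-1}\Big)w_i-w_k\Big(\frac2{x_k}+\frac2{x_k-1}\Big).
\]
Adding \eqref{second}, we get \eqref{pure}. Toda families are covered by Lemma \ref{lemma_Toda}. $\Box$

\begin{example}
\label{example}
{\rm Let $g=2$, $\delta=x_2-x_1-1$, and
\[
u_1=1+x_1+\frac{x_1}{\delta},\qquad u_2=x_2+\frac{x_1}{\delta}.
\]
The cubics $z(z-u_1)(z-x_2)$ and $(z-1)(z-x_1)(z-u_2)$ differ by a nonzero constant. If $\mathcal P$ is their mean, then $\mathcal P^2-v^2$ is a nonzero constant, so $\mathcal P-v$ has divisor $3(\infty^+-\infty^-)$. We thus have a Toda family. At $\x=(2,5)$ we find $\uu=(4,6)$ and $\partial_1\partial_2u_1=-3/4$, in agreement with \eqref{mixed} for $m=k=1$, $n=2$. The range $j\neq k,m$ mentioned in Remark \ref{rmk_misprint} would give $-1/4$.}
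\end{example}

\section{Existence and uniqueness of isoperiodic families}
\label{sect_existence}

The sufficiency and the uniqueness in the next statement are Theorem 4 of \cite{DS}.

\begin{theorem}
\label{thm_existence}
A curve \eqref{curve} with a differential \eqref{Omega} belongs to an isoperiodic family if and only if $q(u_m)\neq0$ for all $m$. In that case the family is holomorphic in $\x$, and it is locally unique even among families with merely continuous $\uu(\x)$.
\end{theorem}
{\it Proof.} Necessity is contained in Theorem \ref{thm_first}. For the converse, regard the $2g$ periods as functions of the $2g$ variables $\uu,q_0,\dots,q_{g-1}$, with $\x$ fixed. For a vector in the kernel of their Jacobian matrix, \eqref{velocity} gives $s_{u_m}\dot u_m=0$ for each $m$, so $\dot\uu=0$. Then $\dot\Omega=\dot q\,dz/v$ is holomorphic with zero periods, so $\dot q=0$. By the implicit function theorem, the nearby triples $(\x,\uu,q)$ with the given periods form the graph of a holomorphic map $\x\mapsto(\uu,q)$. $\Box$

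\begin{corollary}
Let $\uu(\x)$ be real and continuous on an open subset of $\mathbb R^g$. Suppose that for each $\x$ the Pell equation $\mathcal P^2-\Delta\mathcal Q^2=1$ has a polynomial solution with $\mathcal P$ of a fixed degree $N>0$. Then \eqref{mixed} and \eqref{pure} hold.
\end{corollary}
{\it Proof.} One of the functions $\mathcal P\pm v\mathcal Q$ has divisor $N(\infty^+-\infty^-)$. The proof of Lemma \ref{lemma_Toda} uses only continuity, so the unique differential \eqref{Omega} with imaginary periods has locally constant periods. By its uniqueness and complex conjugation, $q$ is real. The period over each of the $g$ bounded intervals where $\Delta>0$ is then both real and imaginary, hence zero. So $q$ has a zero inside each of these intervals, and none at a branch point. Theorem \ref{thm_existence} shows that $\uu$ is smooth, and Theorem \ref{thm_main} applies. $\Box$

\section{Triangular Schlesinger matrices}
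\label{sect_schlesinger}

The constrained Schlesinger system of \cite{DSharm} is the pullback of the Schlesinger system to the graph of $\uu(\x)$:
\begin{equation}
\label{schlesinger}
\partial_iA_a=\sum_{b\neq a}[A_b,A_a]\,\frac{\partial_i(a-b)}{a-b},\qquad a\in\B,\quad i=1,\dots,g.
\end{equation}
The solution found in \cite[Theorem 10]{DS} corresponds to the choice $\A=\B$ in Section \ref{sect_fractions}. For this choice, $s_a=q(a)/\Delta'(a)=\frac14\Omega(P_a)\phi(P_a)$ in the notation of Remark \ref{rmk_first}.

\begin{corollary}
Along an isoperiodic family, for any constant $t$, the matrices
\[
A_a=\begin{pmatrix}-1/4& t\,q(a)/\Delta'(a)\\ 0&1/4\end{pmatrix},\qquad a\in\B,
\]
satisfy \eqref{schlesinger}.
\end{corollary}
{\it Proof.} The upper right entry of $[A_b,A_a]$ is $\frac t2(s_b-s_a)$, and the other entries vanish. Hence \eqref{schlesinger} follows from \eqref{linear} with all $\eps_b=1$. $\Box$

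\end{document}
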